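# The longitudinal KAM-cocycle determines an Anosov magnetic flow of given flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paternain, and then Dairbekov and Paternain, determined the Anosov magnetic flows on a surface whose longitudinal KAM-cocycle is a coboundary. We show that in every other case the cohomology class of the cocycle and one number, the normalized flux, determine the metric and the magnetic field up to homothety. Without the flux, the ambiguity is at most discrete. We assume neither negative curvature nor a weak field. We also show that the area and cohomology hypotheses in magnetic marked length spectrum rigidity are locally unnecessary, except at the homogeneous systems.

## 1. Introduction

Let $M$ be a closed connected oriented surface. A *magnetic system* $S=(g,b)$ consists of a smooth metric $g$ and a smooth function $b$. We write $\Omega_g$ for the area form, $\kappa$ for the Gaussian curvature, and $\Omega=b\,\Omega_g$. The magnetic flow moves unit vectors along the curves of geodesic curvature $b$.

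We call $S$ *geodesic* if $b=0$, and *homogeneous* if $b$ and $\kappa$ are constant. The systems *homothetic* to $S$ are the pullbacks of $(r^2g,b/r)$, $r>0$, by diffeomorphisms isotopic to the identity. When $r=1$ we say *isometric*.

Suppose the flow is Anosov. Then $M$ has genus at least two, and each nontrivial free homotopy class contains exactly one closed orbit $\gamma$. This gives three functions on the set of classes:

- the length $L_S(\gamma)$;
- the logarithm $\chi_S(\gamma)$ of the unstable multiplier;
- the value $K_S(\gamma)$ of the longitudinal KAM-cocycle of Foulon and Hasselblatt [FH], recalled in §3.

By Livšic's theorem, $K_S$ encodes the cohomology class of the cocycle. Put $e_M=-\int_M\kappa\,\Omega_g>0$, and define the *normalized flux*
$$\Phi(S)=\frac{\int_M\Omega}{\sqrt{e_M\operatorname{area}(g)}}.$$
The quantities $\chi_S$, $K_S$ and $\Phi(S)$ are invariant under homothety.

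### Previous results

Paternain [P1] proved, for $\kappa<0$ and a weak non-exact field, that $K_S\equiv0$ if and only if $S$ is homogeneous. The best known form of this result on surfaces removes both restrictions.

**Theorem (Dairbekov–Paternain [DP1, Theorem A]).** *An Anosov system has $K_S\equiv0$ if and only if it is geodesic or homogeneous.*

Higher-dimensional analogues are in [DP2]. These results describe the zero fibre of the map $S\mapsto K_S$. I know of no earlier result about its other fibres.

The closest rigidity theorems use different data.

- Assenza, de Simoi, Marshall Reber and Terek [ADMT], extending [GLP], proved that $L_S$, the area and the class $[\Omega]$ together determine $S$.
- Beaufort, Muñoz-Thon and Richardson [BMR] proved local and conformal rigidity for the marked action of exact systems.
- Echevarría Cuesta [EC] proved that the smooth orbit equivalence class determines the conformal class of $g$. He left open the relation between the magnetic fields.

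### New results

**Theorem 1.** *Let $S_1,S_2$ be Anosov systems with $\Phi(S_1)=\Phi(S_2)$, and let $a\neq0$. Then $K_{S_2}=aK_{S_1}$ if and only if one of the following holds:*

1. *$S_1$ and $S_2$ are homothetic and $a=1$;*
2. *both systems are geodesic;*
3. *both systems are homogeneous.*

The flux hypothesis is automatic if both fields are exact. Every value of $\Phi$ taken by an Anosov system is taken by a homogeneous one, so the theorems of [P1] and [DP1] are the case where $S_2$ is homogeneous. We use that case in the proof. The new content is the case $K_{S_1}\not\equiv0$.

Equality of the fluxes can be relaxed. In the next theorem, the metrics and fields need not be close in any topology.

**Theorem 2.** *Let $S$ be an Anosov system. There is $\varepsilon>0$ such that every Anosov system $S'$ with $|\Phi(S')-\Phi(S)|<\varepsilon$ has the following properties.*

*(a) If $K_{S'}=K_S\not\equiv0$, then $S'$ is homothetic to $S$.*

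*(b) If $L_{S'}=L_S$ and $S$ is not homogeneous, then $S'$ is isometric to $S$.*

Thus the homothety classes sharing a nonzero $K_S$ have distinct fluxes, and these fluxes form a discrete set. In particular, there are at most countably many such classes, and no nontrivial continuous deformation preserves $K_S$. I do not prove that the flux restriction can be removed entirely.

Both theorems rest on the following result about multipliers. Part (b) shows that, for multipliers, the flux is needed even locally. The two parts answer the question in [EC] for systems with equal or nearby fluxes.

**Theorem 3.** *(a) Anosov systems with the same $\chi$ and the same $\Phi$ are homothetic.*

*(b) Every Anosov system $S$ lies in a smooth family $S_s=(g_s,b_s)$, defined for small $|s|$, with $S_0=S$ and*
$$\partial_sg_s=2b_sg_s,\qquad \partial_s(b_s\Omega_{g_s})=-\kappa_{g_s}\Omega_{g_s}.\tag{1}$$
*The flows of the $S_s$ are smoothly orbit equivalent by maps isotopic to the identity, and $\frac{d}{ds}\Phi(S_s)>0$.*

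There are two main new ingredients. The first is an asymptotic formula that recovers $\chi_S$ from $K_S$ without knowledge of the periods (§4). The second is the use of the deformation (1) to change the flux (§6).

## 2. Preliminaries

Let $\pi:N\to M$ be the bundle of oriented tangent directions, identified with the unit tangent bundle of each metric. Its standard coframe $(\alpha,\beta,\psi)$ satisfies
$$d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad d\psi=-\kappa\,\alpha\wedge\beta,\qquad \alpha\wedge\beta=\pi^*\Omega_g.$$
Here $\alpha_{(x,v)}=g(v,d\pi\,\cdot)$. Let $(G,H,V)$ be the dual frame. The magnetic flow $\varphi_t$ is generated by $X=G+bV$. The fields $X,H,V$ preserve $\mu=\alpha\wedge\beta\wedge\psi$. Put
$$\omega=i_X\mu=\beta\wedge\psi+b\,\alpha\wedge\beta=-d\alpha+\pi^*\Omega .$$
As in [P1], write $\Omega=-c\kappa\,\Omega_g+d\theta$, where $c=e_M^{-1}\int_M\Omega$, and set
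$$\tau=\alpha-c\psi-\pi^*\theta .$$
Then $d\tau=-\omega$ and $\tau(X)=1-cb-\theta(v)$. Consequently
$$\frac1{2\pi}\int_N\tau\wedge\omega=\operatorname{area}(g)-e_Mc^2=\operatorname{area}(g)\,(1-\Phi^2).\tag{2}$$

From now on all systems are Anosov. Their flows are ergodic for $\mu$, their weak leaves are dense, and $\pi^*:H^1(M;\mathbb R)\to H^1(N;\mathbb R)$ is an isomorphism. Besides Livšic's theorem, we use the following results.

**(R1)** Any two Anosov magnetic flows are orbit equivalent by a Hölder homeomorphism of $N$ isotopic to the identity. Their weak stable and unstable bundles are transverse to $V$, so $E^s$ and $E^u$ are orientable. See [Gh] and [EC, §1 and §2.3].

**(R2)** The weak bundles are $C^1$ with Hölder derivative. The Birkhoff coefficients $A(\gamma)$ of §3 are, up to sign, the periodic values of a Hölder cocycle. If they all vanish, the weak foliations are smooth ([HK]; see also [Go, §2.2]). For a magnetic flow, this forces the system to be homogeneous [P2].

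**(R3)** Let $f$ be a smooth function and $\sigma$ a smooth 1-form on $M$. If $f(x)+\sigma_x(v)$ integrates to zero over every closed orbit, then $f=0$ and $\sigma$ is exact [DP1, Theorem B].

**(R4)** Given finitely many Hölder cocycles, suppose that on each closed orbit at least one of them vanishes. Then one of them is a coboundary [GRH, §2.5].

**(R5)** A Hölder function with nonnegative integrals over all closed orbits is cohomologous to a nonnegative continuous function [LT].

**(R6)** If two Anosov magnetic flows are smoothly orbit equivalent by a map isotopic to the identity, then their metrics are conformal after pullback by a diffeomorphism isotopic to the identity [EC, Theorem 1.2].

We also need the inequality $|\Phi|<1$. By (R1), each weak bundle is spanned by $X$ and a field $H+rV$. Its invariance gives the Riccati equation
$$Xr+r^2+\kappa-Hb+b^2=0 .$$
For at least one of the two bundles, $r\not\equiv0$. Integration over $N$ gives $\int_M b^2\Omega_g<e_M$, and Cauchy–Schwarz gives $|\Phi|<1$.

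## 3. Periodic values of the cocycle

Let $\Sigma$ be a transversal through a point of a closed orbit $\gamma$, and let $R$ be the return map. Sternberg's area-preserving normal form ([S]; see also [BLW]) provides smooth coordinates on $\Sigma$ such that $\omega=dx\wedge dy$ and
$$R(x,y)=\big(e^{\lambda(xy)}x,\;e^{-\lambda(xy)}y\big),\qquad \lambda(0)=\chi(\gamma)>0.\tag{3}$$
Put $A(\gamma)=\lambda'(0)$.

For $f\in C^\infty(N)$, let $F(z)$ be the integral of $f$ along the orbit segment from $z\in\Sigma$ to $Rz$. Define
$$K^f(\gamma)=F_{xy}(0,0).$$
For $f=1$, the function $F$ is the return time, and $K=K^1$ gives the periodic values of the longitudinal KAM-cocycle; see [GRH, §2.4] and [Go, §2.3–2.4]. We fix the sign and normalization by the convention in (3). A homothety multiplies both time and $\omega$ by $r$, so it leaves $K$ unchanged.

Changing the transversal changes $F$ by a function $u\circ R-u$. This does not affect $K^f$, because $R$ has no quadratic terms. Independence of the coordinates follows from the next lemma. Write $Z_F^\epsilon$ for the flow of the Hamiltonian field $F_y\partial_x-F_x\partial_y$.

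**Lemma 1.** *Take a smooth family of maps that agrees with $R\circ Z_F^\epsilon$ to first order in $\epsilon$. Let $\chi(\epsilon)$ be the logarithm of the unstable eigenvalue at the continuation of the fixed point. Then $\chi'(0)=K^f(\gamma)$.*

*Proof.* The fixed point moves by $O(\epsilon)$, and $DR(z)=DR(0)+O(|z|^2)$. The differential at the new fixed point is therefore
$$\begin{pmatrix}e^{\chi(\gamma)}&0\\0&e^{-\chi(\gamma)}\end{pmatrix}\left[\mathrm{Id}+\epsilon\begin{pmatrix}F_{xy}&F_{yy}\\-F_{xx}&-F_{xy}\end{pmatrix}(0)\right]+O(\epsilon^2).$$
Its unstable eigenvalue is $e^{\chi(\gamma)}(1+\epsilon F_{xy}(0))+O(\epsilon^2)$. ∎

For positive $f$, the next lemma is essentially the theorem of [FH] applied to $X/f$. We need functions that change sign, so we give a proof.

**Lemma 2.** *The numbers $K^f(\gamma)$ are the periodic integrals of a Hölder function. If they all vanish, there are $k\in\mathbb R$, a smooth closed 1-form $\delta$ on $M$, and $u\in C^1(N)$ such that*
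$$f=k\,\tau(X)+\delta(v)+Xu .$$

*Proof.* Put $\eta_0=f\alpha$ and $\xi=i_Xd\eta_0=\mathcal L_X\eta_0-df$. Since $\xi(X)=0$, we can write $\xi=\xi^s+\xi^u$, where $\xi^s$ annihilates the weak unstable bundle and $\xi^u$ annihilates the weak stable bundle. By (R2), both forms are $C^1$ with Hölder derivative. The forms $\varphi_t^*\xi^s$ and $\varphi_{-t}^*\xi^u$ decay exponentially in $C^0$ as $t\to+\infty$.

Let $\vartheta$ be the invariant Hölder 1-form with $\vartheta(X)=1$ and kernel $E^u\oplus E^s$. For a 2-form $\sigma$, define the function $[\sigma]$ by
$$\sigma=[\sigma]\,\omega+\vartheta\wedge i_X\sigma .$$
Then $[\varphi_t^*\sigma]=[\sigma]\circ\varphi_t$. We claim that
$$K^f(\gamma)=\int_\gamma[d\xi^u]=-\int_\gamma[d\xi^s].\tag{4}$$

Choose $\Sigma$ tangent to $E^u\oplus E^s$ at the origin, so that the return time $T$ satisfies $dT(0)=0$. On $\Sigma$ we have
$$\int_0^{T(z)}(\varphi_t^*\xi)_z\,dt=(R^*\eta_0-\eta_0-dF)_z .$$
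The weak bundles induce an $R$-invariant $C^1$ splitting of $T^*\Sigma$. Take the $s$-component of this identity, apply $d$, and evaluate at the origin. The left side gives $\big(\int_\gamma[d\xi^s]\big)\omega$. The terms involving $\eta_0$ cancel, because $R$ preserves area. The right side is therefore $-d\big((dF)^s\big)(0)$.

The slope $m$ of the unstable line field on $\Sigma$ is $C^1$ and satisfies
$$m(Rz)=e^{-2\chi(\gamma)}m(z)+O(|z|^2).$$
Comparing constant and linear terms gives $m(0)=0$ and $dm(0)=0$. The same argument applies to the stable line field. Thus $(dF)^s$ and $F_y\,dy$ have the same 1-jet at the origin, and so do $(dF)^u$ and $F_x\,dx$. This proves the $s$-part of (4), and the $u$-part follows in the same way.

Now suppose that $K^f\equiv0$. The $C^1$ forms
$$\eta_T=\eta_0+\int_0^T\varphi_t^*\xi^s\,dt-\int_0^T\varphi_{-t}^*\xi^u\,dt$$
converge uniformly as $T\to\infty$ to a continuous form $\eta$ with $\eta(X)=f$. Moreover,
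$$i_Xd\eta_T=\varphi_T^*\xi^s+\varphi_{-T}^*\xi^u\longrightarrow0 .$$
By (4) and Livšic's theorem, the functions
$$[d\eta_T]=[d\eta_0]+\int_0^T[d\xi^s]\circ\varphi_t\,dt-\int_0^T[d\xi^u]\circ\varphi_{-t}\,dt$$
are uniformly bounded. Hence $d\eta=-k\omega$ in the sense of distributions, with $k\in L^\infty$. Applying $d$ gives $Xk=0$, so $k$ is constant by ergodicity.

The continuous form $\eta-k\tau$ is closed. It therefore equals $\pi^*\delta+du$, with $\delta$ smooth and closed and $u\in C^1$. Evaluating on $X$ finishes the proof. ∎

## 4. The cocycle determines the multipliers

We study closed orbits that approximate a homoclinic orbit. This method is used in [GRH] to recover multipliers from periods, and [Go] gives higher-order expansions of periods and multipliers. We need an expansion of $K$ itself.

### Normalizing the return time

Fix a primitive closed orbit $\gamma$ and coordinates (3), and write $\chi=\chi(\gamma)$. We may assume that the return time is a smooth function $t(xy)$, so that $t'(0)=K(\gamma)$. This normal form is known (see [EVY]), and we recall the argument.

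We must solve $T=t(xy)+u\circ R-u$. Replacing each $z\in\Sigma$ by $\varphi_{-u(z)}z$ then gives the required transversal. Since
$$(x^jy^k)\circ R-x^jy^k=(e^{(j-k)\chi}-1)x^jy^k+\text{higher-order terms},$$
the equation has a formal solution. By Borel's lemma, it remains to solve $u\circ R-u=r$ for a function $r$ that is flat at the origin.

Extend $\lambda$ to $\mathbb R$ with $\lambda\geq\chi/2$. Near the origin write $r=r_1+r_2$, where $r_1,r_2$ are flat and compactly supported in $\{|x|\le2|y|\}$ and $\{|y|\le2|x|\}$ respectively. Take
$$u=-\sum_{j\ge0}r_1\circ R^j+\sum_{j\ge1}r_2\circ R^{-j}.$$
For bounded $z$, the condition $R^jz\in\operatorname{supp}r_1$ implies $|R^jz|\le Ce^{-j\chi/2}$, and similarly for $r_2$ and $R^{-j}$. The derivatives of $R^{\pm j}$ grow at most exponentially. Flatness therefore makes both series converge in $C^\infty$.

### The expansion

Choose an orbit homoclinic to $\gamma$. It meets $\Sigma$ at a point $(x_*,0)$ and later at a point $(0,y_*)$, with $x_*,y_*$ small and nonzero. Let $B$ be the Poincaré map along this excursion, and let $T_B$ be its transit time.

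**Lemma 3.** *For large $n$, the map $B\circ R^n$ has a unique fixed point near $(0,y_*)$ whose $R^n$-image is near $(x_*,0)$. The corresponding closed orbit $\gamma_n$ satisfies*
$$K(\gamma_n)=nK(\gamma)+C-2x_*y_*A(\gamma)K(\gamma)\,n^2e^{-n\chi}+O(ne^{-n\chi}),\tag{5}$$
*where $C$ does not depend on $n$.*

*Proof.* Put $R_\epsilon=R\circ Z^\epsilon_{t(xy)}$ and $B_\epsilon=B\circ Z^\epsilon_{T_B}$. The map $R_\epsilon$ has the form (3), with $\lambda$ replaced by $\lambda_\epsilon=\lambda+\epsilon t'$.

Area-preserving maps conjugate Hamiltonian flows to Hamiltonian flows. Hence $B_\epsilon\circ R_\epsilon^n$ agrees to first order in $\epsilon$ with $B\circ R^n\circ Z^\epsilon_{T_n}$, where
$$T_n=n\,t(xy)+T_B\circ R^n$$
is the total return time. Let $\chi_n(\epsilon)$ be the logarithm of the unstable eigenvalue of $B_\epsilon\circ R_\epsilon^n$ at the fixed point constructed below. By Lemma 1, $K(\gamma_n)=\chi_n'(0)$.

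*The fixed point.* The stable and unstable manifolds are transverse, so the upper left entry of $DB(x_*,0)$ is nonzero. We can therefore write the graph of $B_\epsilon$ as
$$B_\epsilon(P,y)=(x,Q),$$
where $P,Q$ are smooth functions of $(x,y,\epsilon)$ near $0$, with $P(0)=x_*$ and $Q(0)=y_*$. The fixed point condition $R_\epsilon^n(x,Q)=(P,y)$ becomes
$$x=mP,\qquad y=mQ,\qquad m=e^{-n\lambda_\epsilon(I)},\qquad\text{where }I=xQ .$$
The first two equations determine $x,y$ as smooth functions of $(m,\epsilon)$ near $0$, independently of $n$. In these variables,
$$I=mPQ=m\,p(\epsilon)+O(m^2),\qquad p(0)=x_*y_* .$$
For large $n$, the map $m\mapsto e^{-n\lambda_\epsilon(I(m,\epsilon))}$ is a contraction of a fixed small interval $[0,m_0]$. It has a unique fixed point $m=m_n(\epsilon)$, which is smooth in $\epsilon$. At $\epsilon=0$,
$$m=e^{-n\chi}\big(1+O(ne^{-n\chi})\big).\tag{6}$$
Write $\dot m=m_n'(0)$. Differentiation gives
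$$\dot m/m=-nt'(I)-n\lambda'(I)\,(\partial_\epsilon I+\dot m\,\partial_mI).$$
Both $I$ and $\partial_\epsilon I$ are $O(m)$. Therefore
$$\dot m=-nK(\gamma)\,m+O(n^2m^2).\tag{7}$$

*The eigenvalue.* Put $\nu=n\lambda_\epsilon'(I)$. At the fixed point,
$$DR_\epsilon^n=\begin{pmatrix}(1+\nu I)/m&\nu mP^2\\-\nu mQ^2&m(1-\nu I)\end{pmatrix}.$$
The entries of $DB_\epsilon(P,y)$ are smooth functions of $(m,\epsilon)$. Let $d(\epsilon)\ne0$ be the upper left entry at $m=0$, and put $q(\epsilon)=\lambda_\epsilon'(0)p(\epsilon)$. Let $\mathrm{tr}$ be the trace of $D(B_\epsilon\circ R_\epsilon^n)$ at the fixed point. Then
$$\mathrm{tr}=\frac{d(\epsilon)}m\big(1+nm\,q(\epsilon)+mU_1+nm^2U_2\big),$$
$$-\log m=n\lambda_\epsilon(0)+nm\,q(\epsilon)+nm^2U_3,$$
where the $U_i$ are smooth functions of $(m,\epsilon)$ that do not depend on $n$.

The determinant is one, so $\chi_n=\log|\mathrm{tr}|+E(\mathrm{tr}^{-2})$, where $E$ is analytic near $0$ and $E(0)=0$. Thus
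$$\chi_n=n\lambda_\epsilon(0)+\log|d(\epsilon)|+nmq+nm^2U_3+\log\big(1+nmq+mU_1+nm^2U_2\big)+E(\mathrm{tr}^{-2}).$$
Differentiate at $\epsilon=0$ and use (7). The first two terms give $nK(\gamma)+C$. The term $nmq$ and the last logarithm each give $-n^2m\,q(0)K(\gamma)+O(nm)$. The remaining terms give $O(n^2m^2)$. Since $q(0)=x_*y_*A(\gamma)$, formula (5) follows from (6). ∎

If $A(\gamma)K(\gamma)\neq0$, formula (5) shows that $K(\gamma_{n+1})-K(\gamma_n)-K(\gamma)$ is asymptotic to a nonzero multiple of $n^2e^{-n\chi}$. Hence
$$\chi(\gamma)=-\lim_{n\to\infty}\frac1n\log\big|K(\gamma_{n+1})-K(\gamma_n)-K(\gamma)\big|.\tag{8}$$

**Proposition 4.** *If $K_{S_2}=aK_{S_1}\not\equiv0$, then $\chi_{S_1}=\chi_{S_2}$.*

*Proof.* Let $h$ be the orbit equivalence from (R1), and let $\gamma$ be a primitive closed orbit of the first flow. Apply $h$ and then project along orbits. This conjugates the local return maps at $\gamma$ and $h\gamma$. If $x_*,y_*$ are small enough, it also conjugates $B$ to the Poincaré map along the image homoclinic excursion. By the uniqueness in Lemma 3, the orbits $h\gamma_n$, for large $n$, are the ones associated with that excursion.

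The limit (8) does not change when $K$ is multiplied by $a$. So for every closed orbit $\gamma$, at least one of the numbers
$$K_{S_1}(\gamma),\qquad A_{S_1}(\gamma),\qquad A_{S_2}(h\gamma),\qquad \chi_{S_1}(\gamma)-\chi_{S_2}(h\gamma)$$
vanishes. These are the periodic values of four Hölder cocycles over the first flow. By (R4), one of them vanishes on every closed orbit.

It is not the first, by hypothesis. If it were the second or third, one of the systems would be homogeneous by (R2), and its $K$ would vanish. So it is the fourth. ∎

## 5. The multipliers and the flux determine the system

The next lemma is the orbit-equivalence version of the theorem of de la Llave, Marco, Moriyón and Pollicott (see [GRH, §2.1]). It is usually stated for conjugacies, so we include the standard argument.

**Lemma 5.** *If $\chi_{S_1}=\chi_{S_2}$, the flows are smoothly orbit equivalent by a map isotopic to the identity.*

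*Proof.* Take $h$ from (R1), and write $h(\varphi^1_tz)=\varphi^2_{u(z,t)}(hz)$. Let $J_i(z,t)$ be the unstable Jacobians. By Livšic's theorem, there is a positive continuous function $D$ with
$$J_2(hz,u(z,t))=J_1(z,t)\,D(\varphi^1_tz)/D(z).$$

For each flow we use the usual affine parameters $\ell_z:\mathbb R\to W^u(z)$ on the strong unstable leaves. They are defined by the oriented arclength integral
$$\ell_z^{-1}(w)=\int_z^w\lim_{t\to\infty}\frac{J(y,-t)}{J(z,-t)}\,dy .$$
They are smooth and depend continuously on $z$ in the local $C^\infty$ topology. Two parameters on the same leaf differ by an affine map, and $\varphi_t\ell_z(s)=\ell_{\varphi_tz}(J(z,t)s)$.

Working in the universal cover, let $h_z:W_1^u(z)\to W_2^u(hz)$ be $h$ followed by projection along orbits. The maps
$$f_z=D(z)^{-1}\,(\ell^2_{hz})^{-1}\circ h_z\circ\ell^1_z$$
are homeomorphisms of $\mathbb R$ fixing $0$. They depend continuously on $z$ and satisfy
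$$f_{\varphi^1_tz}(s)=J_1(z,t)\,f_z\big(s/J_1(z,t)\big).\tag{9}$$
Moving $z$ within its weak unstable leaf changes $f_z$ only by composition with affine maps.

A monotone function is differentiable somewhere, so we may choose $z$ such that $f_z$ is differentiable at $0$. By (9), $f_w$ is linear at every accumulation point $w$ of the forward orbit of $z$. The set of points where $f_w$ is linear is closed and is a union of weak unstable leaves. These leaves are dense, so every $f_w$ is linear.

The same argument applies to stable leaves. The maps induced by $h$ between small transversals are thus uniformly smooth along two transverse foliations with uniformly smooth leaves. By Journé's lemma [J] they are smooth, and so are their inverses.

It remains to smooth $h$ along the orbits. In flow boxes, approximate the time component of $h$ by a smooth function. Patch the resulting time shifts with a partition of unity. This gives a smooth map $h'$ that differs from $h$ by a bounded shift along orbits. Its time cocycle $u'$ is smooth, and $u'(\cdot,T)>0$ for large $T$. Put
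$$h''(z)=\varphi^2_{v(z)}(h'z),\qquad v(z)=\frac1T\int_0^Tu'(z,t)\,dt .$$
The speed of $h''$ along orbits is $u'(z,T)/T>0$. So $h''$ is a smooth orbit equivalence homotopic to the identity. Since $N$ is a closed Haken manifold, $h''$ is isotopic to the identity [W]. ∎

**Proof of Theorem 3(a).** We adapt Katok's conformal argument [K], which is used for magnetic flows in [ADMT] and [BMR].

Let $h$ be the smooth orbit equivalence from Lemma 5. By (R6), we may assume that $g_2=\rho^2g_1$ for a positive function $\rho$.

*Normalization.* The closed forms $h^*\omega_2$ and $\omega_1$ have the same kernel. Their ratio is flow invariant, hence constant. It is positive because $h$ preserves the orientation and the flow direction. After rescaling $S_2$, we have $h^*\omega_2=\omega_1$.

Then $h^*\tau_2-\tau_1$ is closed. Adding a closed form to $\theta_2$ makes it exact. It follows that $\int_N\tau_1\wedge\omega_1=\int_N\tau_2\wedge\omega_2$. Since $\Phi(S_1)=\Phi(S_2)\in(-1,1)$, formula (2) gives
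$$\operatorname{area}(g_1)=\operatorname{area}(g_2),\qquad c_1=c_2 .\tag{10}$$

*An action inequality.* Let $\gamma_1$ be a closed orbit of the first flow, and put $\gamma_2=h\gamma_1$. We claim that
$$\int_{\gamma_1}\tau_2\ \ge\ \int_{\gamma_2}\tau_2=\int_{\gamma_1}\tau_1 .\tag{11}$$
The equality holds because $h^*\tau_2-\tau_1$ is exact.

For the inequality, let $W$ be the weak unstable leaf of $\gamma_2$ for the second flow. The weak foliation is transverse to the compact fibres of $\pi$, so $\pi:W\to M$ is a covering. Also $\omega_2|_W=0$, that is, $d\alpha_2=\pi^*\Omega_2$ on $W$.

Choose a smooth homotopy $\mathcal C$ in $N$ from $\gamma_2$ to $\gamma_1$. Lift $\pi\mathcal C$ to a homotopy in $W$ from $\gamma_2$ to a closed curve $\gamma'$ over $\pi\gamma_1$. The form $\zeta=\alpha_2-\tau_2$ satisfies $d\zeta=\pi^*\Omega_2$ on $N$. Two applications of Stokes' theorem give
$$\int_{\gamma_1}\zeta-\int_{\gamma_2}\zeta=\int_{\pi\mathcal C}\Omega_2=\int_{\gamma'}\alpha_2-\int_{\gamma_2}\alpha_2 .$$
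Since $\gamma_1$ is the tangent lift of its projection,
$$\int_{\gamma'}\alpha_2\le\operatorname{length}_{g_2}(\pi\gamma_1)=\int_{\gamma_1}\alpha_2 .$$
These two relations prove (11).

*Conclusion.* The metrics are conformal, so $\alpha_2=\rho\alpha_1$, and $\psi_2-\psi_1$ is the pullback of a 1-form on $M$. Because $c_1=c_2$, there is a 1-form $\sigma$ on $M$ with
$$\tau_2-\tau_1=(\rho-1)\alpha_1+\pi^*\sigma .$$
By (11) and (R5), the function $\rho-1+\sigma(v)$ is cohomologous, over the first flow, to a continuous function $F\ge0$. The equality of areas in (10) gives
$$0\le\int_NF\,\mu_1=2\pi\int_M(\rho-1)\,\Omega_{g_1}=-\pi\int_M(\rho-1)^2\,\Omega_{g_1}.$$
Hence $\rho=1$ and $F=0$. Now $\sigma$ integrates to zero over every closed orbit, so it is exact by (R3). Therefore $\omega_1=\omega_2$, which gives $b_1=b_2$. ∎

**Proof of Theorem 1.** Each of the three conditions implies $K_{S_2}=aK_{S_1}$, by homothety invariance or by the Dairbekov–Paternain theorem.

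Conversely, suppose that $K_{S_2}=aK_{S_1}$. If these functions vanish, the Dairbekov–Paternain theorem applies to both systems. They are both geodesic when the common flux is zero, and both homogeneous otherwise. If the functions do not vanish, Proposition 4 and Theorem 3(a) show that the systems are homothetic. Then $K_{S_2}=K_{S_1}$, so $a=1$. ∎

## 6. Changing the flux

**Proof of Theorem 3(b).** Put $g_s=e^{2u}g$ and $b_s=\partial_su$, where $u=u(s,x)$. Since $\kappa_{g_s}=e^{-2u}(\kappa-\Delta_gu)$, the system (1) is equivalent to
$$\partial_s^2u=e^{-2u}(\Delta_gu-\kappa)-2(\partial_su)^2,\qquad u|_{s=0}=0,\qquad \partial_su|_{s=0}=b .\tag{12}$$
This is a quasilinear wave equation with smooth data on a closed manifold. It has a smooth solution for small $|s|$ [T, Chapter 16].

In isothermal coordinates, (12) is the Lorentzian $SU(\infty)$ Toda equation. Its link with Einstein–Weyl geometry [Wa] suggested the following application of Moser's trick.

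Give the objects of §2 that belong to $S_s$ the subscript $s$. We have $\partial_s\alpha_s=b_s\alpha_s$, and (1) gives $\partial_s\pi^*\Omega_s=d\psi_s$. Since $i_{H_s}\omega_s=\psi_s-b_s\alpha_s$, we obtain
$$\partial_s\omega_s=d(\psi_s-b_s\alpha_s)=\mathcal L_{H_s}\omega_s .$$
Let $\Psi_s$ be the isotopy of $N$ generated by $-H_s$, with $\Psi_0=\mathrm{id}$. Then
$$\Psi_s^*\omega_s=\omega .\tag{13}$$
Also $\mu_s=e^{2u}\mu$ and $\mathcal L_{H_s}\mu_s=0$. Regarding $b_r$ as a function on $N$, we get
$$\Psi_s^*\mu_s=f_s\,\mu,\qquad f_s=\exp\Big(2\int_0^sb_r\circ\Psi_r\,dr\Big).$$
Together with (13), this gives $\Psi_s^*X_s=X/f_s$. So the flow of $S_s$ is smoothly conjugate to a time change of the flow of $S$. In particular, it is Anosov, and
$$\chi_{S_s}=\chi_S,\qquad L_{S_s}(\gamma)=\int_\gamma f_s,\qquad K_{S_s}(\gamma)=K^{f_s}(\gamma).\tag{14}$$
The last identity uses (13).

Integrating (1) over $M$ gives $c_s=c+s$ and $\frac d{ds}\operatorname{area}(g_s)=2e_Mc_s$. Hence $\operatorname{area}(g_s)-e_Mc_s^2$ is a constant $C_0$. It is positive by (2). Therefore
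$$\Phi(S_s)=\frac{\sqrt{e_M}\,(c+s)}{\sqrt{C_0+e_M(c+s)^2}},$$
and this function has positive derivative. ∎

**Proof of Theorem 2.** We begin with a consequence of Theorem 3. For each small $s_0>0$, the values $\Phi(S_s)$ with $|s|<s_0$ fill a neighbourhood of $\Phi(S)$. So there is $\varepsilon>0$ with the following property:

$(*)$ *If $\chi_{S'}=\chi_S$ and $|\Phi(S')-\Phi(S)|<\varepsilon$, then $S'$ is homothetic to some $S_s$ with $|s|<s_0$.*

In each part we choose $s_0$, depending only on $S$, so that the hypothesis forces $s=0$.

*(a)* Suppose that $K_S\not\equiv0$. We first show that $K^b\not\equiv0$. Otherwise Lemma 2 gives a constant $k$ and a closed form $\delta$ such that
$$(1+kc)\,b-k+(k\theta-\delta)(v)$$
integrates to zero over every closed orbit. By (R3), $(1+kc)b=k$ and $k\,d\theta=0$. If $k=0$, then $b=0$. If $k\ne0$, then $b$ is a nonzero constant and $d\theta=0$. In that case $b=-c\kappa$, so $S$ is homogeneous. Both cases contradict $K_S\not\equiv0$.

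Choose $\gamma$ with $K^b(\gamma)\neq0$. The functional $f\mapsto K^f(\gamma)$ is linear and $C^2$-continuous, so (14) gives
$$\frac d{ds}\Big|_{s=0}K_{S_s}(\gamma)=2K^b(\gamma)\neq0 .$$
Choose $s_0$ such that $K_{S_s}(\gamma)\ne K_S(\gamma)$ for $0<|s|<s_0$.

If $K_{S'}=K_S$, then $\chi_{S'}=\chi_S$ by Proposition 4. By $(*)$, $S'$ is homothetic to some $S_s$ with $|s|<s_0$. Then $K_{S_s}=K_S$, so $s=0$.

*(b)* Suppose that $S$ is not homogeneous. Put
$$\hat f_s=f_s\,\frac{\operatorname{area}(g)}{\operatorname{area}(g_s)},$$
which has mean one with respect to $\mu$. Let bars denote averages over $(M,g_s)$. Then
$$\partial_s\hat f_s=2\hat f_s\,(b_s\circ\Psi_s-\bar b_s).$$
If $b$ is not constant, then $\partial_s\hat f_s|_{s=0}=2(b-\bar b)$ is a nonzero function on $M$. If $b$ is constant, this derivative vanishes. Using (12) and $\bar b_s=e_Mc_s/\operatorname{area}(g_s)$, we then find
$$\partial_s^2\hat f_s|_{s=0}=-2(\kappa-\bar\kappa),$$
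which is again a nonzero function on $M$. In either case, (R3) provides a closed orbit $\gamma$ and a number $s_0>0$ such that
$$\int_\gamma\hat f_s\neq L_S(\gamma)\qquad\text{for }0<|s|<s_0 .\tag{15}$$

Now let $L_{S'}=L_S$. By (R1) and Livšic's theorem, the two flows are conjugate by a homeomorphism homotopic to the identity. A conjugacy between smooth volume-preserving Anosov flows in dimension three is smooth, unless the flows are constant-roof suspensions [GRH, Theorem 1.1]. That exception cannot occur on $N$. Hence $\chi_{S'}=\chi_S$.

By $(*)$, $S'$ is homothetic to some $S_s$ with $|s|<s_0$. So $L_{S_s}$ is a constant multiple of $L_S$. By (14) and Livšic's theorem, $\hat f_s$ is cohomologous to a constant. This constant is its mean, which is one, so (15) forces $s=0$. Thus $S'$ is homothetic to $S$, and the equality of lengths makes the scale factor one. ∎
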